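\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand*{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\boldm}{\mathbf{m}}
\newcommand{\boldu}{\mathbf{u}}
\newcommand{\boldv}{\mathbf{v}}
\newcommand{\bolde}{\mathbf{e}}
\newcommand{\tr}{\intercal}
\newcommand{\forests}{\mathcal{F}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\outdeg}{outdeg}
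\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\roots}{roots}

\begin{document}
\title{All minors of distance, resistance, and hitting time matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 05C05, 05C12, 05C30, 05C40, 60J27}

\begin{abstract}
We express every minor of the distance matrix of a tree as a signed count of spanning forests, extending the formula of Richman, Shokrieh, and Wu for principal minors.
The expression extends to the resistance matrix of an arbitrary connected graph, with degrees replaced by expected degrees in a random spanning tree.
Both results are cases of an all-minors identity for hitting times on weighted directed graphs, which also covers $q$-distance matrices of trees.
We determine exactly which minors of resistance matrices and of hitting time matrices vanish for every choice of weights.
\end{abstract}
\maketitle

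\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a tree on $n$ vertices, and let $D$ be the matrix of distances between its vertices.
A classical theorem of Graham and Pollak~\cite{GP} says that
\begin{equation}\label{eq:gp}
	\det D=(-1)^{n-1}2^{n-2}(n-1).
\end{equation}
Richman, Shokrieh, and Wu~\cite[Theorems A and B]{RSW} extended \eqref{eq:gp} to the principal minors of $D$, which they expressed through rooted spanning forests.
Their theorem allows positive edge lengths $\{\alpha_e\colon e\in E\}$, in which case a forest $F$ is counted with weight $w(F)=\prod_{e\notin F}\alpha_e$.

In this paper we remove three hypotheses from their theorem: that the minor is principal, that the graph is a tree, and that the graph is undirected.
We begin with the first.
Throughout, $S=(s_1,\dots,s_k)$ and $T=(t_1,\dots,t_k)$ are ordered sets of $k\geq1$ vertices, which may overlap, and $D[S,T]$ is the submatrix with rows $S$ and columns $T$.

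\begin{mainthm}\label{thm:tree}
Let $G$ be a tree with edge lengths $\{\alpha_e\}$ and distance matrix $D$. Then
\begin{multline}\label{eq:tree}
	\det D[S,T]=(-1)^{k-1}2^{k-2}\Bigg(\sum_{e\in E}\alpha_e\sum_{F\in\forests_1(G;S,T)}\sgn(F)\,w(F)\\
	-\sum_{F\in\forests_2(G;S,T)}\sgn(F)\,w(F)\,\big(\outdeg F(*_S)-2\big)\big(\outdeg F(*_T)-2\big)\Bigg).
\end{multline}
Here $\forests_1(G;S,T)$ and $\forests_2(G;S,T)$ consist of the spanning forests with $k$ and $k+1$ components, respectively, in which no component contains two vertices of $S$ or two vertices of $T$.
In the second sum, $F(*_S)$ is the component that misses $S$, and $F(*_T)$ is the component that misses $T$.
\end{mainthm}

The sign of a forest is the sign of the matching that it induces between $S$ and $T$; precise definitions are in \S\ref{sec:forests}.
If $S=T$, all signs are $+1$ and $F(*_S)=F(*_T)$, so \eqref{eq:tree} becomes the formula of \cite{RSW}.
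Corollary~\ref{cor:monomial} rewrites \eqref{eq:tree} as a sum of distinct monomials.

\subsection{Arbitrary graphs}

Now let $G$ be any connected graph with edge lengths.
Its {\em resistance matrix} $R$ lists the effective resistances between vertices, when each edge $e$ is a resistor of resistance $\alpha_e$.
For a tree, $R=D$.

Let $\kappa(G)=\sum_\Theta w(\Theta)$, summed over the spanning trees of $G$, and choose a spanning tree $\Theta$ with probability $w(\Theta)/\kappa(G)$.
Put
\begin{equation}\label{eq:m-ell}
	\boldm_v=2-\EE[\deg_\Theta(v)],
	\qquad
	\ell(G)=\frac1{\kappa(G)}\sum_{F=C_1\sqcup C_2}w(F)\,\boldm(C_1)\,\boldm(C_2),
\end{equation}
where $\boldm(C)=\sum_{v\in C}\boldm_v$ and $F$ runs over the two-component spanning forests.
Neither quantity depends on $S$ or $T$.

\begin{mainthm}\label{thm:graph}
Let $G$ be a connected graph with edge lengths $\{\alpha_e\}$ and resistance matrix $R$. Then
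\begin{multline}\label{eq:graph}
	\det R[S,T]=\frac{(-1)^{k-1}2^{k-2}}{\kappa(G)}\Bigg(\ell(G)\sum_{F\in\forests_1(G;S,T)}\sgn(F)\,w(F)\\
	-\sum_{F\in\forests_2(G;S,T)}\sgn(F)\,w(F)\,\boldm(F(*_S))\,\boldm(F(*_T))\Bigg).
\end{multline}
\end{mainthm}

\subsection{Directed graphs and hitting times}\label{sec:intro-directed}

Let $G$ be a directed graph with real arc weights $c_a$ and real vertex weights $\mu_v$, and let $z$ be a real parameter.
Define the Laplacian $L$ and the matrix $M$ by
\[
	(Lf)(u)=\sum_{a\colon u\to v}c_a\,\big(f(u)-f(v)\big),
	\qquad M=L+z\diag(\mu).
\]
The {\em hitting matrix} $H$ is the solution of
\begin{equation}\label{eq:hitting}
	H_{vv}=0,\qquad (MH)_{uv}=\mu_u\quad\text{for }u\neq v.
\end{equation}
Suppose $G$ is strongly connected, the arc weights are positive, $\mu=\bone$, and $z=0$.
Then $H_{uv}$ is the expected time that the Markov chain with rates $c_a$ takes to reach $v$ from $u$, and we call $H$ the {\em mean hitting time matrix}.
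Other choices of $\mu$ and $z$ give resistance matrices and $q$-distance matrices.

An {\em in-forest} is a spanning forest in which each component is directed towards a root.
Write $c(F)$ for the product of its arc weights, and let
\begin{equation}\label{eq:Z}
	Z=\sum_{F}c(F)\,z^{|\roots(F)|-1}\prod_{r\in\roots(F)}\mu_r,
\end{equation}
summed over all in-forests.
Let $\EE$ denote the average over in-forests with these weights, which may have either sign, and put
\begin{equation}\label{eq:K-eta}
	K=\frac1Z\,\frac{\partial Z}{\partial z},
	\qquad
	\eta_v=1-\EE[\indeg_F(v)].
\end{equation}
Finally, let $\Phi(S,T)$ be the signed weight of the in-forests that lead the vertices of $S$ to distinct roots in $T$ (see \eqref{eq:Phi}), and let $\tau_v=\Phi(v,v)$.

\begin{mainthm}\label{thm:directed}
Suppose that $Z$ and all the $\tau_v$ are nonzero.
Then \eqref{eq:hitting} has a unique solution, and
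\begin{equation}\label{eq:directed}
	\det H[S,T]=\frac{(-Z)^{k-1}}{\prod_{t\in T}\tau_t}
	\Bigg(K\,\Phi(S,T)-\sum_{x\notin S,\;y\notin T}\eta_x\,\mu_y\,\Phi(Sx,Ty)\Bigg),
\end{equation}
where $Sx$ and $Ty$ are obtained by appending $x$ to $S$ and $y$ to $T$.
\end{mainthm}

For mean hitting times, $K$ is Kemeny's constant.
For a tree with unit lengths, the weights that give $H=D$ also give $2K=n-1$.
Thus the factor $n-1$ in \eqref{eq:gp} is, up to a factor of two, a Kemeny constant for signed vertex weights.

\subsection{Vanishing minors}

A principal minor of $R$ of size at least two is never zero.
Other minors can vanish for all edge lengths, and on a graph with cycles the terms of \eqref{eq:graph} may cancel.
Our last theorem lists the obstructions.
We say that $X$ {\em separates} $A$ from $B$ if every path from $A$ to $B$, including a path with one vertex, meets $X$.

\begin{mainthm}\label{thm:vanish}
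Let $k\geq2$.
\begin{enumerate}[(a)]
\item Let $G$ be a connected graph.
Then $\det R[S,T]=0$ for all positive edge lengths if and only if one of the following holds.
\begin{enumerate}[(i)]
\item Some set of at most $k-2$ vertices separates $S$ from $T$.
\item After possibly interchanging $S$ and $T$, there are distinct $t',t''\in T$, a set $U\subseteq T\setminus\{t',t''\}$, and a vertex set $Y$ with $|Y|<|U|$, such that every path from $t'$ to $t''$ contains all of $U$, and $Y\cup\{t',t''\}$ separates $U$ from $S$.
\end{enumerate}
\item Let $G$ be a strongly connected directed graph with mean hitting time matrix $H$.
Then $\det H[S,T]=0$ for all positive rates if and only if some set of at most $k-2$ vertices meets every directed path from $S$ to $T$.
\end{enumerate}
\end{mainthm}

Condition (ii) requires a cut vertex, so in a $2$-connected graph (i) is the only obstruction.
For $k=1$, a minor of either matrix vanishes exactly when $S=T$.

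\subsection{Related work}

The shape of our formulas, the floating components, and the use of an equilibrium vector are taken from \cite{RSW}.
The version of \eqref{eq:gp} with edge lengths is due to Bapat, Kirkland, and Neumann~\cite{BKN}.
Guti\'errez and Lillo~\cite{GL} gave a bijective proof of the principal minor formula for unit lengths.
Choudhury and Khare~\cite{CK} computed a class of minors, some of them non-principal, whose values do not depend on the shape of the tree.
Their most general edge data are not treated here, and neither is the shortest-path distance on graphs with cycles.

Bapat and Sivasubramanian~\cite{BS} showed that the {\em sum of cofactors} of any square submatrix of $D$ or $R$ is a multiple of the complementary Laplacian minor; see also \cite{AAB}.
Like them, we pass to Laplacian minors through Jacobi's identity.
The determinant and inverse of the full matrix $R$ were found by Bapat~\cite{Bapat}, and $\boldm/2$ is the resistance curvature of Devriendt and Lambiotte~\cite{DL}.

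Two recent papers are close to Theorem~\ref{thm:graph}.
Richman, Shokrieh, and Wu~\cite{RSW2} give a forest formula for $\det R$, which is the case $S=T=V$.
In our notation it amounts to
\[
	\ell(G)=\frac43\,\frac{\kappa_2(G)}{\kappa(G)}-\frac13\sum_{e=uv\in E}\frac{R_{uv}^2}{\alpha_e},
\]
where $\kappa_2(G)$ is the total weight of the two-component spanning forests.
They also announce, without stating it, an identity for principal minors of $R$; it may overlap with the case $S=T$ of Theorem~\ref{thm:graph}.
Wang~\cite{Wang} writes a principal minor of $R$ as a forest count times a factor computed from the pseudoinverse of the Laplacian reduced to $S$.
Theorem~\ref{thm:graph} expands that factor in forests of $G$, and it applies to non-principal minors as well.

On the directed side, forest formulas for single hitting times and for Kemeny's constant can be found in \cite{Chebotarev,PT}.
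Balaji, Bapat, and Goel~\cite{BBG} computed the full determinant of a resistance matrix of a balanced directed graph.
The determinant of the $q$-distance matrix of a tree is in \cite{BLP,YY}, and Hirai and Yabe~\cite{HY} treat the principal minors of the matrix $(q^{D_{uv}})$.
Theorem~\ref{thm:vanish} is in the spirit of the disjoint-path criteria for minors of response matrices~\cite{CIM} and of covariance matrices~\cite{STD}.

\subsection*{Structure of the paper}

Section~\ref{sec:forests} fixes notation and recalls the all-minors matrix-tree theorem.
In \S\ref{sec:identities} we prove Theorem~\ref{thm:directed} and deduce Theorems~\ref{thm:graph} and~\ref{thm:tree}.
Theorem~\ref{thm:vanish} is proved in \S\ref{sec:vanish}, and \S\ref{sec:examples} contains examples.

\section{Forests and Laplacian matrices}\label{sec:forests}

All graphs are finite and have no loops. Parallel edges and arcs are allowed.
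We write $\bone$ for an all-ones vector and $\bolde_v$ for a standard basis vector.

\subsection{Doubly rooted forests}

Let $G$ be a connected undirected graph.
A spanning forest is {\em $S$-rooted} if each of its components contains exactly one vertex of $S$.
Thus $\forests_1(G;S,T)$ is the set of forests that are both $S$-rooted and $T$-rooted.
Such a forest $F$ determines a permutation $\sigma$ of $\{1,\dots,k\}$, with $s_i$ and $t_{\sigma(i)}$ in the same component, and we set $\sgn(F)=\sgn(\sigma)$.

A forest $F\in\forests_2(G;S,T)$ has two {\em floating components} $F(*_S)$ and $F(*_T)$, which may coincide.
It belongs to $\forests_1(G;Sx,Ty)$ exactly when $x\in F(*_S)$ and $y\in F(*_T)$.
Its sign as a member of that set does not depend on $x$ and $y$, and we call it $\sgn(F)$.
For a component $C$ of a forest, $\outdeg C$ is the number of edges of $G$ with exactly one end in $C$.

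\subsection{The all-minors matrix-tree theorem}

Let $G$ be a directed graph, with weights as in \S\ref{sec:intro-directed}.
Define
\begin{equation}\label{eq:Phi}
	\Phi(S,T)=\sum_F\sgn(\sigma_F)\,c(F)\prod_{r\in\roots(F)\setminus T}z\mu_r .
\end{equation}
The sum is over the in-forests $F$ for which there is a permutation $\sigma_F$ such that, for every $i$, the component of $s_i$ has root $t_{\sigma_F(i)}$.
When $z=0$, only forests whose root set is exactly $T$ contribute.

\begin{thm}[Chaiken~\cite{Chaiken}]\label{thm:chaiken}
We have $\det M=zZ$ and $\det M[V\setminus v,V\setminus v]=\tau_v$.
If $M$ is invertible, with inverse $\Gamma$, then
\[
	zZ\det\Gamma[S,T]=\Phi(S,T).
\]
\end{thm}

\begin{proof}
Number the vertices $1,\dots,n$.
Both sides of the last identity are alternating in $S$ and in $T$, so we may assume that these are increasing.
Add a vertex $n+1$, with an arc of weight $z\mu_v$ from each $v$ to it.
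Chaiken's theorem for the enlarged graph states that
\[
	\det M[V\setminus T,V\setminus S]=(-1)^{\sum_i(s_i+t_i)}\,\Phi(S,T).
\]
The cases $S=T=\emptyset$ and $S=T=(v)$ give the first two claims.
The third follows from Jacobi's formula for the minors of an inverse matrix.
\end{proof}

\subsection{Resistances as hitting times}

Regard an undirected graph as a directed one, by replacing each edge $e$ with two opposite arcs of weight $1/\alpha_e$.
The next identity is known~\cite{Bapat}.

\begin{lem}\label{lem:LR}
For a connected graph, $LR=\boldm\bone^\tr-2I$.
In particular, $R$ is the hitting matrix for $\mu=\boldm$ and $z=0$.
\end{lem}

\begin{proof}
Let $L^+$ be the pseudoinverse of $L$ and let $\gamma$ be its diagonal, so that $R=\gamma\bone^\tr+\bone\gamma^\tr-2L^+$.
Then $LR+2I=(L\gamma+\frac2n\bone)\bone^\tr$ is constant along each row.
Its diagonal entry at $v$ is $2-\sum_{e=uv}R_{uv}/\alpha_e$, where the sum is over the edges at $v$.
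By Kirchhoff's theorem, $R_{uv}/\alpha_e$ is the probability that $e$ belongs to the random spanning tree.
So this entry is $\boldm_v$.
\end{proof}

\section{Determinant identities}\label{sec:identities}

\subsection{Outline of the proof}

We prove Theorem~\ref{thm:directed} in three steps.
\begin{enumerate}[(I)]
\item For $z\neq0$, write $H$ as a rank-one perturbation of $\Gamma=M^{-1}$, up to a scaling of columns.
\item Identify the two vectors of the perturbation as $z\Gamma\mu$ and $\eta^\tr\Gamma$.
This turns a minor of $H$ into a combination of minors of $\Gamma$ of sizes $k$ and $k+1$.
\item Apply Theorem~\ref{thm:chaiken}, and reach $z=0$ by continuity.
\end{enumerate}

\subsection{The equilibrium vector}

Assume that $Z$ and all the $\tau_v$ are nonzero.
For fixed $v$, the system \eqref{eq:hitting} has matrix $M[V\setminus v,V\setminus v]$, whose determinant is $\tau_v$.
Hence $H$ exists and is unique.
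The quantities $H$, $K$, and $\eta$ are continuous in $z$ as long as $Z$ and the $\tau_v$ remain nonzero.

\begin{prop}\label{prop:equilibrium}
Suppose also that $z\neq0$.
Let $\Gamma=M^{-1}$, and let $g$ be its diagonal, so that $g_v=\tau_v/(zZ)$. Then
\begin{enumerate}[(a)]
\item $z\Gamma\mu=\bone$;
\item $H_{uv}=(g_v-\Gamma_{uv})/(zg_v)$;
\item $\eta^\tr\Gamma=g^\tr$;
\item $\eta^\tr\bone=1+zK$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Since $L\bone=0$, we have $M\bone=z\mu$.

(b) The vector $h=(g_v\bone-\Gamma\bolde_v)/(zg_v)$ vanishes at $v$ and satisfies $Mh=\mu-\bolde_v/(zg_v)$.
So it is column $v$ of $H$.

(c) For an arc $a\colon u\to v$ we have $\partial M/\partial c_a=\bolde_u(\bolde_u-\bolde_v)^\tr$.
The average of the indicator of the event $a\in F$ is therefore
\[
	\frac{c_a}{Z}\,\frac{\partial Z}{\partial c_a}
	=\frac{c_a}{\det M}\,\frac{\partial\det M}{\partial c_a}
	=c_a(\Gamma_{uu}-\Gamma_{vu}).
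\]
For $u\neq v$, the arcs from $u$ to $v$ have total weight $-M_{uv}$.
Summing over the arcs that enter $v$ gives
\[
	\eta_v=1+\sum_{u\in V}(\Gamma_{uu}-\Gamma_{vu})M_{uv}
	=1+(g^\tr M)_v-(\Gamma M)_{vv}=(g^\tr M)_v,
\]
where the term $u=v$ could be included because it is zero.

(d) For any in-forest, $\sum_v(1-\indeg_F(v))$ is the number of roots.
By \eqref{eq:Z}, the average number of roots is $1+zK$.
\end{proof}

Parts (b), (c), and (d) combine to give
\begin{equation}\label{eq:equilibrium}
	\eta^\tr H=K\bone^\tr,
\end{equation}
and this persists at $z=0$ by continuity.
So $\eta$ is an equilibrium vector for $H$.

\subsection{Minors of $H$}

For a square matrix $A$, let $\cof A$ be the sum of its cofactors, so that $\det(A+\theta\bone\bone^\tr)=\det A+\theta\cof A$.
Along with Theorem~\ref{thm:directed} we prove the identity
\begin{equation}\label{eq:cof}
	\cof H[S,T]=z\det H[S,T]+\frac{(-Z)^{k-1}}{\prod_{t\in T}\tau_t}\,\Phi(S,T).
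\end{equation}
It is a directed version of the identity of \cite{BS}, and it is used in \S\ref{sec:vanish}.

\begin{proof}[Proof of Theorem~\ref{thm:directed} and of \eqref{eq:cof}]
By continuity we may assume $z\neq0$.
Let $A=\Gamma[S,T]$, let $g_T$ be the restriction of $g$ to $T$, and put $b=g_T^\tr\adj(A)\bone$.
By Proposition~\ref{prop:equilibrium}(b),
\[
	H[S,T]+\theta\bone\bone^\tr
	=\big(A-(1+z\theta)\bone g_T^\tr\big)\,\diag(-Z/\tau_t)_{t\in T}.
\]
The matrix determinant lemma gives
\begin{equation}\label{eq:step1}
	\det\big(H[S,T]+\theta\bone\bone^\tr\big)
	=\frac{(-Z)^k}{\prod_{t\in T}\tau_t}\,\big(\det A-(1+z\theta)\,b\big).
\end{equation}
Comparing the coefficient of $\theta$ with the constant term, and using $zZ\det A=\Phi(S,T)$, we obtain \eqref{eq:cof}.

For any vertices $x$ and $y$, expansion along the last row and column gives
\[
	\det\Gamma[Sx,Ty]=\Gamma_{xy}\det A-\Gamma[x,T]\,\adj(A)\,\Gamma[S,y].
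\]
The left side is zero if $x\in S$ or $y\in T$.
Multiply by $z\eta_x\mu_y$ and sum over all $x,y\in V$.
By parts (a), (c), and (d) of Proposition~\ref{prop:equilibrium},
\[
	z\sum_{x\notin S,\;y\notin T}\eta_x\mu_y\det\Gamma[Sx,Ty]=(1+zK)\det A-b.
\]
After multiplication by $Z$, Theorem~\ref{thm:chaiken} turns this into
\[
	-Z(\det A-b)=K\,\Phi(S,T)-\sum_{x\notin S,\;y\notin T}\eta_x\mu_y\,\Phi(Sx,Ty).
\]
Substituting in \eqref{eq:step1} with $\theta=0$ proves \eqref{eq:directed}.
\end{proof}

\subsection{Minors of $R$ and $D$}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Take $z=0$ and $\mu=\boldm$, so that $H=R$ by Lemma~\ref{lem:LR}.
An in-forest is now an undirected spanning forest $F$ with a root chosen in each component, and $c(F)=w(F)/\prod_e\alpha_e$.
Hence every $\tau_v$ equals $\tau=\kappa(G)/\prod_e\alpha_e$.
A spanning tree has $n-1$ edges, so $\bone^\tr\boldm=2$ and $Z=2\tau\neq0$.

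The coefficient of $z$ in \eqref{eq:Z} is $\sum_{F=C_1\sqcup C_2}c(F)\boldm(C_1)\boldm(C_2)$.
Therefore $K=\ell(G)/2$.
If a spanning tree $\Theta$ is directed towards $r$, then the indegree of $v$ is $\deg_\Theta(v)-1$ for $v\neq r$, and $\deg_\Theta(v)$ for $v=r$.
The event $r=v$ has average $\boldm_v/2$, so
\[
	\eta_v=2-\EE[\deg_\Theta(v)]-\tfrac12\boldm_v=\tfrac12\boldm_v .
\]
Finally, by the definitions in \S\ref{sec:forests},
\begin{align*}
	\Phi(S,T)&=\sum_{F\in\forests_1(G;S,T)}\sgn(F)\,c(F),\\
	\sum_{x\notin S,\;y\notin T}\boldm_x\boldm_y\,\Phi(Sx,Ty)
	&=\sum_{F\in\forests_2(G;S,T)}\sgn(F)\,c(F)\,\boldm(F(*_S))\,\boldm(F(*_T)).
\end{align*}
Insert these values in \eqref{eq:directed}, and use $c(F)/\tau=w(F)/\kappa(G)$.
\end{proof}

In this setting \eqref{eq:equilibrium} reads
\begin{equation}\label{eq:mR}
	\boldm^\tr R=\ell(G)\,\bone^\tr .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
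For a tree we have $R=D$, $\kappa(G)=1$, and $\boldm_v=2-\deg(v)$.
The degrees of the vertices of a subtree $C$ add up to $2(|V(C)|-1)+\outdeg C$, so $\boldm(C)=2-\outdeg C$.
In particular $\boldm(C)=1$ for both components of $G\setminus e$, and so $\ell(G)=\sum_e\alpha_e$.
Now apply Theorem~\ref{thm:graph}.
\end{proof}

\subsection{Further identities for trees}

The first corollary gives the coefficient of each monomial in each minor of $D$.
For $S=T$ and unit lengths, it is the formula of Guti\'errez and Lillo~\cite{GL}.

\begin{cor}\label{cor:monomial}
Let $G$ be a tree.
For $F\in\forests_2(G;S,T)$, let $d$ and $d'$ be the outdegrees of $F(*_S)$ and $F(*_T)$, and put
\[
	\beta(F)=\begin{cases}
	(d-1)(d-4)&\text{if the floating components coincide},\\
	(d-2)(d'-2)+1&\text{if they are distinct and joined by an edge},\\
	(d-2)(d'-2)&\text{otherwise}.
	\end{cases}
\]
Then
\[
	\frac{\det D[S,T]}{(-1)^{k-1}2^{k-2}}
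	=\sum_{F\in\forests_1(G;S,T)}\sum_{e\notin F}\sgn(F)\,\alpha_e w(F)
	-\sum_{F\in\forests_2(G;S,T)}\sgn(F)\,\beta(F)\,w(F),
\]
and no monomial in the edge lengths occurs twice on the right.
\end{cor}

\begin{proof}
In the first term of \eqref{eq:tree}, consider the pairs $(F,e)$ with $e\in F$.
For such a pair, $F'=F\setminus e$ lies in $\forests_2(G;S,T)$, and $\alpha_ew(F)=w(F')$.
Conversely, for $F'\in\forests_2(G;S,T)$, the forest $F'\cup e$ lies in $\forests_1(G;S,T)$ exactly when $e$ leaves both floating components of $F'$.

If these components coincide, there are $d$ such edges, and each gives $\sgn(F'\cup e)=\sgn(F')$.
If they are distinct, there is one such edge when they are adjacent, and none otherwise.
Adding that edge replaces the assignments $i\mapsto k+1\mapsto j$ of the permutation by $i\mapsto j$, which reverses the sign.
Combining these contributions with the second term of \eqref{eq:tree} gives $\beta(F')$.

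The monomial $\alpha_ew(F)$ with $e\notin F$ contains a square, and it determines $e$ and $F$.
The monomial $w(F')$ is squarefree, and it determines $F'$.
\end{proof}

The {\em $q$-distance matrix} $D_q$ of a tree with unit lengths has entries $(1-q^{D_{uv}})/(1-q)$.

\begin{cor}\label{cor:q}
Let $G$ be a tree and let $q\neq0,\pm1$.
Define $\Phi$ using unit arc weights, $z=1-q$, and $\mu_v=1+q^{-1}-\deg(v)$. Then
\[
	\det D_q[S,T]=(-1)^{k-1}(1+q)^{k-2}q^{n-k}
	\Bigg((n-1)\,\Phi(S,T)-q\sum_{x\notin S,\;y\notin T}\mu_x\mu_y\,\Phi(Sx,Ty)\Bigg).
\]
\end{cor}

\begin{proof}
Let $h$ be column $v$ of $D_q$.
If $u$ has distance $d\geq1$ from $v$, then
\[
	(Lh)(u)=q^{d-1}-(\deg(u)-1)q^d=q^d\mu_u,
\]
so $(Mh)(u)=\mu_u$.
Thus $D_q$ solves \eqref{eq:hitting}.
Also $(Mh)(v)=-\deg(v)$, which gives $M(\bone-zh)=(q^{-1}-q)\bolde_v$.
Hence $M$ is invertible and $g_v=q/(1-q^2)$.

The diagonal entries of $M$ are $q^{-1}+q(\deg(u)-1)$.
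If we eliminate the vertices of $M[V\setminus v,V\setminus v]$ from the leaves towards $v$, every pivot is $q^{-1}$.
So $\tau_v=q^{1-n}$ and $Z=\tau_v/(zg_v)=(1+q)q^{-n}$.
Since $M$ is symmetric, Proposition~\ref{prop:equilibrium}(c) gives $\eta=Mg=q\mu/(1+q)$.
Part (d) then gives $K=(n-1)/(1+q)$.
Now apply Theorem~\ref{thm:directed}.
\end{proof}

\section{Vanishing minors}\label{sec:vanish}

Throughout this section $k\geq2$, and ``disjoint'' means vertex-disjoint.
An {\em $A$--$B$ path} meets $A$ only in its first vertex and $B$ only in its last.
Menger's theorem says that the largest number of disjoint $A$--$B$ paths is the smallest size of a set separating $A$ from $B$.
We also need its augmenting form (\cite{Perfect}; see also \cite[\S3.3]{Diestel}):
if a family of disjoint $A$--$B$ paths is not of maximum size, then there is a family with one more path whose endpoints include all the old endpoints.

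For a $k\times k$ matrix $A$, write
\[
	\widehat A=\begin{pmatrix}0&\bone^\tr\\ \bone&A\end{pmatrix}.
\]
Then $\det\widehat A=-\cof A$, and the top left entry of $\adj\widehat A$ is $\det A$.

\subsection{Separators}

\begin{lem}\label{lem:separator}
Let $G$ be a connected graph, and suppose $X$ separates a vertex $s$ from a nonempty set $C$.
Then there are numbers $\lambda$ and $\omega_x$, with $\sum_{x\in X}\omega_x=1$, such that
\[
	R[s,C]=\lambda\bone^\tr+\sum_{x\in X}\omega_x\,R[x,C].
\]
\end{lem}

\begin{proof}
We may assume $s\notin X$.
Let $\omega$ be the distribution of the first vertex of $X$ visited by the random walk with conductances $1/\alpha_e$ started at $s$.
For $t,t'\in C$, the function $f=R(\bolde_t-\bolde_{t'})$ satisfies $Lf=2(\bolde_{t'}-\bolde_t)$, by Lemma~\ref{lem:LR}.
So $f$ is harmonic on the component of $s$ in $G-X$, and $f(s)=\sum_x\omega_xf(x)$.
This says that $R_{st}-\sum_x\omega_xR_{xt}$ does not depend on $t\in C$.
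\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:vanish}(a)]
If (i) holds, Lemma~\ref{lem:separator} with $C=T$ shows that $R[S,T]$ has rank at most $k-1$.

If (ii) holds, put $C=U\cup\{t',t''\}$ and $X=Y\cup\{t',t''\}$.
Then $X$ separates $S$ from $C$.
Resistances add across cut vertices, so
\[
	R[t',C]+R[t'',C]=R_{t't''}\,\bone^\tr .
\]
Since $R_{t't''}>0$, the vector $\bone^\tr$ lies in the row space of $R[X,C]$.
By Lemma~\ref{lem:separator}, so does every row of $R[S,C]$.
As $|X|<|C|$, the columns of $R[S,T]$ indexed by $C$ are dependent.
\end{proof}

\subsection{Degeneration to trees}\label{sec:degenerate}

In \S\ref{sec:degenerate} and \S\ref{sec:exchange} we assume that $\det R[S,T]=0$ for all edge lengths and that (i) fails.
We will show that (ii) holds.

Let $F$ be a spanning forest contained in a spanning tree $\Theta$.
Give length $1$ to the edges of $\Theta\setminus F$.
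Let the lengths outside $\Theta$ tend to infinity, and then let the lengths in $F$ tend to zero.
In this limit, $R_{uv}$ tends to the distance between the images of $u$ and $v$ in the contracted tree $\Theta/F$.

Suppose there were $k$ disjoint paths from $T$ to $S$.
They would extend to a forest $F\in\forests_1(G;S,T)$.
For a spanning tree $\Theta\supseteq F$, the limit of $R[S,T]$ would be the distance matrix of a tree on $k$ vertices, with its rows permuted.
That matrix is nonsingular by \eqref{eq:gp}, a contradiction.
Since (i) fails, the maximum number of disjoint paths from $T$ to $S$ is therefore exactly $k-1$.

Apply Lemma~\ref{lem:separator} with a separator $X$ of size $k-1$, and put $A=R[S,T]$.
The rows of $\widehat A$ lie in the span of $(0,\bone^\tr)$ and the $k-1$ vectors $(1,R[x,T])$.
So, over the field of rational functions in the edge lengths, $\adj\widehat A$ has rank at most one.
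Its top left entry is zero, and hence its first row or its first column is zero.
Up to sign, these consist of the maximal minors of the two matrices obtained from $A$ by adding a row of ones or a column of ones.
As $R$ is symmetric, we may interchange $S$ and $T$ if necessary and assume the following.
\begin{equation}\label{eq:kernel}
	\text{For all lengths, some $\boldu\neq0$ satisfies $\bone^\tr\boldu=0$ and $R[S,T]\,\boldu=0$.}
\end{equation}
This condition is the vanishing of a set of minors, so it also holds for the limits above.

A {\em near-linkage} $(t,P)$ consists of a vertex $t\in T$ and a family $P=(P_p)_{p\in T\setminus t}$ of disjoint paths avoiding $t$, where $P_p$ is a $\{p\}$--$S$ path.
Any $k-1$ disjoint $T$--$S$ paths form one.
Let $N(t,P)$ be the component of $t$ after the vertices of $P$ are deleted from $G$.
It contains no vertex of $S$, because there are no $k$ disjoint paths from $T$ to $S$.
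Call a path of $P$ {\em exposed} if it has a vertex adjacent to $N(t,P)$.

\begin{lem}\label{lem:two-sides}
Every near-linkage $(t,P)$ has exactly two exposed paths.
They lie in different components of $G-t$, and all other components of $G-t$ are contained in $N(t,P)$.
\end{lem}

\begin{proof}
Let $F$ be any $T$-rooted spanning forest that contains $P$, and identify the vertices of $G/F$ with $T$.
We first show that
\begin{equation}\label{eq:degree-two}
	\text{$t$ has degree two in every spanning tree of $G/F$.}
\end{equation}
Such a tree has the form $\Theta/F$.
Let $D'$ be its distance matrix for unit lengths, and let $\boldm'_p=2-\deg_{\Theta/F}(p)$.
Each component of $F$ other than that of $t$ meets $S$.
So every row of $D'$, except perhaps row $t$, is a row of the limit of $R[S,T]$.
By \eqref{eq:kernel}, there is $\boldu\neq0$ with $\bone^\tr\boldu=0$ and $D'\boldu=\lambda\bolde_t$.
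Here $\lambda\neq0$ by \eqref{eq:gp}.
By \eqref{eq:mR}, $\lambda\boldm'_t=(\boldm')^\tr D'\boldu=(k-1)\bone^\tr\boldu=0$.
This proves \eqref{eq:degree-two}.

Write $N=N(t,P)$.
Extend the union of $P$ and a spanning tree of $N$ to a $T$-rooted spanning forest $F$.
All neighbors of $N$ outside $N$ lie on $P$.
So the component of $t$ in $F$ has the same vertices as $N$, and the neighbors of $t$ in $G/F$ correspond to the exposed paths.
Some spanning tree of $G/F$ joins $t$ to all its neighbors.
By \eqref{eq:degree-two}, there are exactly two exposed paths.

A component of $G-t$ that misses $P$ is contained in $N$.
A component that meets $P$ contains an exposed path, namely the first one met by a path from $t$ to $P$ through that component.
It remains to rule out that all of $P$ lies in one component $C$ of $G-t$.
In that case, let $F$ consist of a spanning tree of the connected graph $G-C$, together with a $(T\setminus t)$-rooted spanning forest of $C$ that contains $P$.
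Then $(G/F)-t$ is connected, so $t$ is a leaf of some spanning tree of $G/F$.
This contradicts \eqref{eq:degree-two}.
\end{proof}

\subsection{Exchanging paths}\label{sec:exchange}

Let $(t,P)$ be a near-linkage, and suppose that $P_p$ has a vertex $y\neq p$ adjacent to $N(t,P)$.
Replace $P_p$ by a path $P'_t$ that runs from $t$ through $N(t,P)$ to $y$ and then follows $P_p$.
The result is a near-linkage $(p,P')$.
We call this operation an {\em exchange} of $t$ with $p$.
The path $P'_t$ is exposed in $(p,P')$, because the part of $P_p$ before $y$ lies in $N(p,P')$.

\begin{lem}\label{lem:between}
Suppose that $t$ can be exchanged with $p$ in a near-linkage $(t,P)$.
Let $\Omega$ be the set of vertices that lie both in the component of $p$ in $G-t$ and in the component of $t$ in $G-p$.
Then the subgraph $G'$ induced on $\Omega\cup\{t,p\}$ does not contain two disjoint paths from $\{t,p\}$ to $S$.
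\end{lem}

\begin{proof}
Let $W$ be the vertex set of the $k-2$ paths of $P$ other than $P_p$, and put $B=(S\cup W)\cap\Omega$.
Neither $t$ nor $p$ lies in $S\cup W$.
The path $P_p$ avoids $t$, and $P_p-p$ is joined to $t$ through $y$ and $N(t,P)$.
So $P_p-p$ lies in $\Omega$, and $P_p$ is a $\{t,p\}$--$B$ path in $G'$.
Let $s$ be its last vertex.

Suppose the lemma fails.
Then $G'$ contains two disjoint $\{t,p\}$--$B$ paths.
By the augmenting form of Menger's theorem, we can choose two such paths $Q$ and $Q'$ so that $Q$ ends at $s$.
Let $v$ and $v'$ be their first vertices, so that $\{v,v'\}=\{t,p\}$.
The path $Q$ avoids $W$.
The path $Q'$ must end in $W$, since otherwise we would have $k$ disjoint paths from $T$ to $S$.
Say that it ends on $P_r$.

The path $Q$ and the $k-2$ paths in $W$ form a near-linkage that omits $v'$.
In it, $P_r$ is exposed, because of $Q'$.
The path $Q$ is also exposed, because $t$ and $p$ are joined by a path that avoids $W$: go through $N(t,P)$ to $y$, and then back along $P_p$.
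But $Q$ contains $v$ and $P_r$ meets $\Omega$, so both lie in the component of $v$ in $G-v'$.
This contradicts Lemma~\ref{lem:two-sides}.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:vanish}(a)]
Fix a near-linkage $(p_0,P)$, and let $p_{-1}$ and $p_1$ be the first vertices of its two exposed paths.
If possible, exchange $p_0$ with $p_1$.
One exposed path of the new near-linkage starts at $p_0$; let $p_2$ be the first vertex of the other.
If possible, exchange $p_1$ with $p_2$, and continue in this way.
Starting again from $(p_0,P)$, define $p_{-2},p_{-3},\dots$ in the same manner.

Whenever $p_{i-1}$ and $p_{i+1}$ are both defined, they lie in different components of $G-p_i$, by Lemma~\ref{lem:two-sides}.
Call these components $C_i^-$ and $C_i^+$.
The set $C_{i+1}^+\cup\{p_{i+1}\}$ is connected and avoids $p_i$, so it is contained in $C_i^+$.
Likewise $C_{i-1}^-\cup\{p_{i-1}\}\subseteq C_i^-$.
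It follows that the $p_i$ are distinct, and that the two processes stop, say at $t'=p_{-a}$ and $t''=p_b$ with $a,b\geq1$.
It also follows that each vertex of
\[
	U=\{p_i\colon -a<i<b\}
\]
lies on every path from $t'$ to $t''$.

By Menger's theorem, it suffices to show that $G-\{t',t''\}$ does not contain $|U|$ disjoint paths from $U$ to $S$.
Suppose that it does, and let $Q_i$ be the one that starts at $p_i$.
Each $p_i\in U$ is the omitted vertex of a near-linkage constructed above; let $N_i$ be the corresponding component.
Since $N_i$ misses $S$, Lemma~\ref{lem:two-sides} shows that $Q_i-p_i$ is nonempty and lies in $C_i^+$ or in $C_i^-$.
We say that $Q_i$ goes right or left, accordingly.

Suppose $Q_{b-1}$ goes right.
Its first vertex outside $N_{b-1}$ then lies on the exposed path that starts at $p_b$, and it is not $p_b=t''$.
So $p_{b-1}$ could have been exchanged with $p_b$, although the process stopped there.
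Hence $Q_{b-1}$ goes left, and by symmetry $Q_{-a+1}$ goes right.
If $|U|=1$, this is already a contradiction.

Otherwise there are $p_i,p_{i+1}\in U$ such that $Q_i$ goes right and $Q_{i+1}$ goes left.
These paths are disjoint, so apart from their first vertices they both lie in $C_i^+\cap C_{i+1}^-$.
One of $p_i,p_{i+1}$ was exchanged with the other during the construction.
This contradicts Lemma~\ref{lem:between}.
\end{proof}

\subsection{Mean hitting times}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}(b)]
Here $z=0$.
A forest counted by $\Phi(S,T)$ or by $\Phi(Sx,Ty)$ contains at least $k-1$ disjoint directed paths from $S$ to $T$.
If at most $k-2$ vertices meet all such paths, then every term of \eqref{eq:directed} is zero.

For the converse, Menger's theorem provides $k-1$ disjoint directed paths from $S$ to $T$.
If $\mu$ is positive, then dividing the weight of each arc leaving $u$ by $\mu_u$ shows that $H$ is a mean hitting time matrix of $G$.
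Moreover, $H$ depends linearly on $\mu$.
So it is enough to find positive arc weights and a {\em real} vector $\mu$ with $\det H[S,T]\neq0$.

Since $G$ is strongly connected, any nonempty family of disjoint directed paths extends to an in-forest whose roots are the last vertices of the paths.
If the paths start in $S_0$ and end in $T_0$, with one path for each vertex, then $\Phi(S_0,T_0)$ is therefore a nonzero polynomial in the arc weights.

Suppose first that there are $k$ disjoint directed paths from $S$ to $T$.
Choose positive arc weights with $\Phi(S,T)\neq0$, and let $\mu$ be the indicator vector of $T$.
Then $Z>0$, and $K>0$ because $k\geq2$.
The sum over $y\notin T$ in \eqref{eq:directed} vanishes, so $\det H[S,T]\neq0$.

Otherwise $\Phi(S,T)=0$.
Choose positive arc weights with $\Phi(S_0,T_0)\neq0$ for some $S_0\subset S$ and $T_0\subset T$ of size $k-1$.
Take $\mu=\bone$ and put $A=H[S,T]$.
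By \eqref{eq:cof}, $\cof A=0$ and $\cof H[S_0,T_0]\neq0$, so $\widehat A$ has rank exactly $k$.
Let $(\lambda,\boldu)$ and $(\lambda',\boldv)$ span its right and left kernels.
Both $\boldu$ and $\boldv$ are nonzero and have sum zero.

For $f\in\RR^V$, the matrix $H+f\bone^\tr-\bone f^\tr$ solves \eqref{eq:hitting} with $\mu=\bone+Lf$.
Let $A_f$ be its submatrix with rows $S$ and columns $T$.
Then $\widehat{A_f}$ arises from $\widehat A$ by row and column operations, so it has rank $k$.
Its kernels are spanned by
\[
	(\lambda+f_T^\tr\boldu,\;\boldu)
	\qquad\text{and}\qquad
	(\lambda'-f_S^\tr\boldv,\;\boldv).
\]
For generic $f$, both first coordinates are nonzero.
The adjugate of $\widehat{A_f}$ is a nonzero multiple of the outer product of these two vectors.
Its top left entry $\det A_f$ is therefore nonzero.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{eg}
Let $G$ be the tree with an internal edge of length $c$, leaves $1,2$ attached to one end by edges of lengths $a,b$, and leaves $3,4$ attached to the other end by edges of lengths $d,e$.
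Take $S=(1,3)$ and $T=(2,4)$.
The only forest in $\forests_1(G;S,T)$ omits the internal edge, and its sign is $+1$.
Four forests in $\forests_2(G;S,T)$ omit the internal edge, and each has a floating component of outdegree two.
The other four have signed weights $ae$, $bd$, $-ab$, $-de$, and their floating components are leaves.
Theorem~\ref{thm:tree} gives
\[
	\det\begin{pmatrix}a+b&a+c+e\\ b+c+d&d+e\end{pmatrix}
	=-c\,(a+b+c+d+e)+ae+bd-ab-de .
\]
\end{eg}

\begin{eg}
Let $G$ be the cycle on the vertices $1,2,3,4$, with unit lengths.
Then $\kappa(G)=4$, $\boldm=\frac12\bone$, and $\ell(G)=\frac54$.
Take $S=(1,2)$ and $T=(4,3)$.
The set $\forests_1(G;S,T)$ consists of the forest $\{14,23\}$, of sign $+1$.
The set $\forests_2(G;S,T)$ consists of $\{14\}$ and $\{23\}$, each of sign $-1$ and each with single vertices as floating components.
Theorem~\ref{thm:graph} gives
\[
	\det\begin{pmatrix}3/4&1\\1&3/4\end{pmatrix}
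	=-\frac14\Big(\frac54+2\cdot\frac14\Big)=-\frac7{16}.
\]
\end{eg}

\begin{eg}
Let $G$ be the directed cycle $1\to2\to3\to1$, with unit rates, $\mu=\bone$, and $z=0$.
Then $\tau_v=1$, $Z=3$, $K=1$, and $\eta=\frac13\bone$.
For $S=(1,2)$ and $T=(2,3)$ we have $\Phi(S,T)=0$.
The only pair in the sum is $x=3$, $y=1$, and $\Phi(Sx,Ty)=1$.
Theorem~\ref{thm:directed} gives
\[
	\det\begin{pmatrix}1&2\\0&1\end{pmatrix}=-3\Big(0-\frac13\Big)=1 .
\]
\end{eg}

\begin{eg}
Let $G$ be the path with vertices $t_1,t_2,y,t_3,t_4$, in this order, with two leaves $s_2,s_3$ attached at $y$.
Take $S=(t_1,s_2,s_3,t_4)$ and $T=(t_1,t_2,t_3,t_4)$.
There are three disjoint paths from $S$ to $T$, so condition (i) of Theorem~\ref{thm:vanish} fails.
Condition (ii) holds with $t'=t_1$, $t''=t_4$, $U=\{t_2,t_3\}$, and $Y=\{y\}$.
Hence $\det D[S,T]=0$ for all edge lengths.
This agrees with Theorem~\ref{thm:tree}: the set $\forests_1(G;S,T)$ is empty, and $F(*_S)$ is always $\{t_2\}$ or $\{t_3\}$, of outdegree two.
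By Theorem~\ref{thm:vanish}(b), the same minor of the mean hitting time matrix is nonzero for generic rates on the arcs of this tree.
\end{eg}

\end{document}
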